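# The largest point and the largest limit point of the bounded-depth spectrum of random uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G^s(n,p)$ be the binomial random $s$-uniform hypergraph. The *$k$-spectrum* $S_k$ is the set of $\alpha\in(0,s-1)$ for which some first-order sentence of quantifier depth at most $k$ has probability in $G^s(n,n^{-\alpha})$ tending neither to $0$ nor to $1$. Let $S_k'$ be its set of limit points.

### Previous results

For $s\ge3$ and $k\ge s+1$, Popova [P] proved
$$\max S_k\in\Big\{s-1-\frac1{2^{k-s+2}-3},\ \ s-1-\frac1{2^{k-s+2}-2}\Big\}.$$
For $k-s$ sufficiently large, the same paper gives
$$s-1-\frac1{2^{k-s-4}}\le \max S_k'\le s-1-\frac1{2^{k-s+1}}.$$

For graphs ($s=2$), Zhukovskii [Z1] showed that $\max S_k=1-1/(2^k-2)$ for $k\ge4$. The best bounds I know on the largest limit point are $1-2^{-(k-5)}\le\max S_k'\le1-2^{-(k-1)}$ for large $k$ [SZ, Z3]. The graph spectrum $S_4$ is finite [YZ]. I know of no later improvement of these bounds, although I could not search the literature.

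### New results

We determine both extremal points exactly.

**Theorem 1.** Let $s\ge2$ and $k\ge s+1$.

(a) For every $\beta>s-1-2^{-(k-s-1)}$, the set $S_k\cap[\beta,s-1)$ is finite.

(b) Let $L$ be even with $2\le L\le 2^{k-s-1}$, and let $L\ge4$ if $s=2$. Then $s-1-\frac1L+\frac1{NL}\in S_k$ for every integer $N\ge2$.

Consequently, if $s\ge3$ and $k\ge s+2$, or if $s=2$ and $k\ge5$, then
$$\boxed{\max S_k'=s-1-\frac1{2^{k-s-1}}.}$$

**Theorem 2.** For all $s\ge3$ and $k\ge s+1$,
$$\boxed{\max S_k=s-1-\frac1{2^{k-s+2}-3}.}$$

Theorem 1 improves both the upper and the lower bound, for graphs as well as hypergraphs. Theorem 2 decides between Popova's two candidates and shows that the formula for graphs does not extend to $s\ge3$.

### Tools and credit

Closed sets and generic extensions go back to Shelah and Spencer [SS]; see also [BS]. Our "ears" are a version of the cyclic extensions of [Z2, MP, P]. The idea of testing the size of a definable set against a star of paths comes from [Z3, P]. The example in §7.3 is essentially Popova's.

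We use no theorem from those papers. We use only first-order compactness, the Ehrenfeucht–Fraïssé theorem, the finiteness of the number of types of a given depth, and the following two inequalities (see [JLR]).

* **Harris.** Decreasing events are positively correlated.
* **Janson.** Let $X=\sum I_i$, where $I_i$ indicates the presence of a nonempty edge set $F_i$. Put $\mu=\mathbb EX$ and $\Delta=\sum_{(i,j):F_i\cap F_j\neq\emptyset}\mathbb E I_iI_j$, including the terms $i=j$. Then $\Pr[X\le\mu/2]\le e^{-\mu^2/(8\Delta)}$.

We write $(M,\bar a)\equiv_j(M',\bar a')$ if the tuples satisfy the same formulas of depth at most $j$. Equivalently, Duplicator wins the $j$-round game from this position.

## 2. Closed sets and ears

Throughout, we write
$$\alpha=s-1-1/\lambda .$$
Hypergraphs are $s$-uniform and may be infinite, but the vertex sets $A,B,\dots$ and edge sets $F$ below are finite. An *embedding* is an isomorphism onto an induced subhypergraph.

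A *walk* is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ in which $v_{i-1},v_i$ are distinct vertices of the edge $e_i$. It is a *path* if the $v_i$ are distinct and the $e_i$ are distinct. A *geodesic* is a shortest walk, and $d$ denotes distance. A *triangle* consists of three distinct vertices $u,v,w$, its *corners*, and three distinct edges containing $\{u,v\}$, $\{v,w\}$, $\{w,u\}$ respectively.

The *expansion* of a multigraph is obtained by adding $s-2$ private vertices to each edge. *Loose* paths and cycles are expansions of paths and cycles. Loose cycles with two edges are allowed when $s\ge3$. A *kite* with $\ell\ge3$ edges is the expansion of a graph triangle with a pendant path (the *tail*) of $\ell-3$ edges. Its *root* is the free end of the tail, or a corner if $\ell=3$.

An edge is *outside* $A$ if it is not a subset of $A$. For a set $F$ of edges outside $A$, put
$$\operatorname{ex}_A(F)=(s-1)|F|-|V(F)\setminus A|,\qquad 
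\delta_A(F)=|V(F)\setminus A|-\alpha|F|=\frac{|F|}{\lambda}-\operatorname{ex}_A(F).$$

* $F$ is an *ear* of $A$ if $\operatorname{ex}_A(F)\ge1$.
* $A$ is *$m$-closed* if $\delta_A(F)\ge0$ for all sets $F$ of at most $m$ edges outside $A$. It is *$m$-strong* if the inequality is strict for all such nonempty $F$.
* A finite hypergraph $B$ is *safe over* $A\subseteq V(B)$ if $\delta_A(F)>0$ for every nonempty set $F$ of its edges outside $A$. A vertex set is safe over $A$ if the hypergraph it induces is.

**If $m<\lambda$, then $A$ is $m$-closed exactly when it has no ear with at most $m$ edges.** We use this constantly.

There are two convenient formulas for the excess. If the vertex–edge incidence graph of $F$ has cyclomatic number $c(F)$ and $\kappa(F)$ components, then
$$\operatorname{ex}_A(F)=c(F)-\kappa(F)+|V(F)\cap A|.\tag{1}$$
In particular, a kite is an ear of its root, and no proper subset of its edges is.

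Next, list the edges of $F$ in any order. Call a vertex of an edge *old* if it lies in $A$ or in an earlier edge. Then
$$\operatorname{ex}_A(F)=\sum_{e\in F}\big(\#\{\text{old vertices of }e\}-1\big).\tag{2}$$

We need three elementary facts.

**(E1)** *If a path has both ends in $A$, then its edges outside $A$, if there are any, form an ear of $A$.*

In the order along the path, each of these edges has an old vertex and the last has at least two. Apply (2). In particular, if $A$ is $m$-closed and $m<\lambda$, every path of length at most $m$ between vertices of $A$ lies inside $A$.

**(E2)** *Suppose a walk leads from $A$ to a corner of a triangle that is not contained in $A$. Then the edges of the walk and the triangle that are outside $A$ form an ear of $A$.*

List the edges along the walk and then around the triangle, omitting repetitions and edges inside $A$. Every listed edge has an old vertex. The last listed edge of the triangle has two old corners.

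**(E3)** *Let $C\subseteq B$, where $B$ is $m$-closed and $m<\lambda$. If $F$ is an ear of $C$ with $|F|\le m$, then the set $F_0$ of its edges inside $B$ is an ear of $C$.*

Indeed, $1\le \operatorname{ex}_C(F)\le\operatorname{ex}_C(F_0)+\operatorname{ex}_B(F\setminus F_0)\le \operatorname{ex}_C(F_0)$.

## 3. Probabilistic lemmas

Let $T_\alpha$ be the first-order theory of $s$-uniform hypergraphs with the following axioms, for all $m\ge1$.

* **(T1)** The empty set is $m$-closed.
* **(T2)** For every finite $B$ that is safe over $A$: each embedding of $B[A]$ with $m$-closed image extends to an embedding of $B$ with $m$-closed image.

By (T2) applied to edgeless hypergraphs, all models are infinite.

In a model, *every finite set $X$ lies in a finite $m$-closed set*. To see this, repeatedly adjoin the vertices of an edge set violating $m$-closedness. Each such edge set has $\delta\le-\varepsilon$ over the current set, where $\varepsilon>0$ depends only on $s,\alpha,m$. After $j$ steps, the union of these edge sets has $\delta_\emptyset\le|X|-j\varepsilon$. So the process stops, by (T1).

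**Lemma 3.** For every $\alpha\in(0,s-1)$, each axiom of $T_\alpha$ holds in $G^s(n,n^{-\alpha})$ asymptotically almost surely (a.a.s.). Hence, by compactness, every sentence true in all models of $T_\alpha$ holds a.a.s.

*Proof.* The expected number of sets of $e$ edges spanning $v$ vertices is $O(n^{v-\alpha e})$. This gives (T1).

For (T2), assume $V(B)\ne A$. For a finite hypergraph $C$ and $D\subseteq V(C)$, put
$$\delta(C/D)=|V(C)\setminus D|-\alpha\cdot\#\{\text{edges of $C$ outside }D\}.$$
Let $\gamma=\delta(B/A)$. Safety gives
$$\delta(B/D)<\gamma\qquad\text{whenever }A\subsetneq D\subseteq V(B).\tag{3}$$
Fix an injection $f:A\to[n]$. For $C$ with $A\subseteq V(C)$, let $X_C$ count the injections $V(C)\to[n]$ that extend $f$ and send all edges outside $A$ to edges.

*Lower bound on $X_B$.* We have $\mu=\mathbb EX_B=\Theta(n^\gamma)$. If $B$ has no edges outside $A$, then $X_B$ is deterministic. Otherwise, classifying pairs of injections by their overlap and using (3) gives $\Delta=O(\mu^2n^{-\eta})$ for some $\eta>0$. By Janson's inequality, $X_B\ge\mu/2$ with probability $1-e^{-\Omega(n^\eta)}$.

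*Upper bound on $X_C$.* Put $b=\max_{A\subseteq D\subseteq V(C)}\delta(C/D)$. For fixed $j$ we have $\mathbb EX_C^j=O(n^{jb})$. Indeed, choose the $j$ injections successively, and classify each by the set $D$ of vertices that it sends into $f(A)$ or into earlier images. There are $O(n^{|V(C)\setminus D|})$ choices, and the images of the edges outside $D$ have not been required before. By Markov's inequality with $j$ large, for any fixed $\varepsilon,K>0$ we have $X_C\le n^{b+\varepsilon}$ with probability $1-O(n^{-K})$.

*Obstructions.* An *obstruction* is a hypergraph $C$ obtained from $B$ by adding a set $F$ of at most $m$ new edges outside $A$, with new vertex set $W=V(F)\setminus V(B)$, such that:

* $V(F)$ meets $V(B)\setminus A$;
* $|W|<\alpha|F|$;
* $|V(F_0)\setminus V(B)|\ge\alpha|F_0|$ for every $F_0\subsetneq F$.

There are finitely many obstructions up to isomorphism over $B$. Let $A\subseteq D\subseteq V(C)$, and let $F_D$ consist of the edges of $F$ inside $D$. Then
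$$\delta(C/D)=\delta\big(B/(D\cap V(B))\big)+\big(|W\setminus D|-\alpha|F\setminus F_D|\big).$$
If $F_D\ne F$, then $|W\cap D|\ge\alpha|F_D|$, so the second summand is negative, while the first is at most $\gamma$. If $F_D=F$, the second summand is zero and the first is less than $\gamma$ by (3). Thus $b<\gamma$ for every obstruction.

By a union bound, a.a.s. every $f$ has an extension $g$, counted by $X_B$, that extends to no obstruction. Suppose $f$ is an embedding with $m$-closed image. An extra edge inside the image of $g$ would give an obstruction with $W=\emptyset$, so $g$ is an embedding. A minimal edge set violating $m$-closedness of its image must meet $g(V(B)\setminus A)$, because $f(A)$ is $m$-closed. It would therefore give an obstruction too. So the image of $g$ is $m$-closed. ∎

**Lemma 4.** Let $H$ be a finite hypergraph without isolated vertices, possibly empty. Suppose $v(H)=\alpha e(H)$ and $\delta_\emptyset(F)\ge0$ for all $F\subseteq E(H)$. For each $t$, with probability bounded away from $0$ as $n\to\infty$, the hypergraph $G=G^s(n,n^{-\alpha})$ contains an induced copy of $H$ with $t$-strong vertex set.

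In particular, $\emptyset$ is $t$-strong with probability bounded away from $0$.

*Proof.* We may assume $t\ge e(H)$. Put $p=n^{-\alpha}$. On every $v(H)$-set $A\subseteq[n]$ fix a copy $H_A$ of $H$. Let $\mathcal E_A$ be the event that $G[A]=H_A$ and $A$ is $t$-strong.

These two conditions are independent. The first has probability $(1-o(1))n^{-v(H)}$. The second forbids certain edge sets $F$. For each $1\le w\le st$, there are $O(n^w)$ forbidden sets with $|V(F)\setminus A|=w$, and each has $p^{|F|}\le n^{-w}$. By Harris's inequality, the second condition has probability at least $\prod_F(1-p^{|F|})=\Omega(1)$.

The events $\mathcal E_A$ are disjoint. Suppose $\mathcal E_A$ and $\mathcal E_{A'}$ both hold with $A\neq A'$. Let $F\neq\emptyset$ be the set of edges of $H_{A'}$ outside $A$, and let $F_0$ be its remaining edges. Since $|A\cap A'|\ge|V(F_0)|\ge\alpha|F_0|$,
$$\delta_A(F)\le v(H)-\alpha|F_0|-\alpha|F|=0,$$
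which contradicts $\mathcal E_A$. Summing $\Pr[\mathcal E_A]$ over $A$ proves the lemma. ∎

## 4. The basic game lemma

**Lemma 5.** Let $j,h\ge1$ with $j+h<\lambda$, and let $A$ be $(j+h)$-closed.

(a) Every $B\supseteq A$ with $|B\setminus A|\le(s-1)j$ is safe over $A$, for every exponent in $(0,s-1)$.

(b) Let $z\notin A$, and let $F$ be an ear of $A\cup\{z\}$ with $|F|\le j$. Then $B=A\cup\{z\}\cup V(F)$ is $h$-closed and $|B\setminus A|\le(s-1)|F|$.

*Proof.* (a) Any $j+1$ edges of $B$ outside $A$ would form an ear of $A$. So there are at most $j$ such edges, and every set of them has $\operatorname{ex}_A\le0$.

(b) We have $|B\setminus A|\le1+((s-1)|F|-1)$. If $F'$ were an ear of $B$ with $|F'|\le h$, then $F\cup F'$ would be an ear of $A$ with at most $j+h$ edges. ∎

**Lemma 6.** Let $r\ge0$, $M\models T_\alpha$ and $M'\models T_{\alpha'}$, where the corresponding parameters satisfy $\lambda,\lambda'>2^r$. Let $f:M[A]\to M'[A']$ be an isomorphism between $2^r$-closed sets. Then
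$$(M,\bar a)\equiv_{r+s-2}(M',f\bar a)$$
for every tuple $\bar a$ from $A$.

*Proof.* Suppose $r=0$. Every edge outside $A$ has at least $s-1$ vertices not in $A$, so it cannot be completed in $s-2$ rounds. The same holds for $A'$. Duplicator follows $f$ on $A$ and $A'$, and answers new vertices not in one of these sets by new vertices not in the other.

Suppose $r\ge1$, and put $h=2^{r-1}$. By symmetry, let Spoiler choose $z\in M$. Either $A\cup\{z\}$ is $h$-closed, or Lemma 5(b) applies with $j=h$. In both cases there is an $h$-closed set $B\supseteq A\cup\{z\}$ that is safe over $A$ for both exponents, by Lemma 5(a). By (T2), $f$ extends to an embedding of $M[B]$ with $h$-closed image. Duplicator plays the image of $z$ and wins by induction. ∎

## 5. Proof of Theorem 1(a)

The idea is that, within suitable intervals, the set of realized one-vertex types is monotone in $\alpha$. It can therefore change only finitely often.

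Put $L=2^{k-s-1}$. Fix $\beta$ with $s-1-1/L<\beta<s-1$, and consider only exponents $\alpha\in[\beta,s-1)$. Then $\lambda>L$. By Lemma 6, isomorphisms between $L$-closed sets preserve formulas of depth $k-3$.

Let $t-1$ be the number of $\equiv_{k-3}$-classes of hypergraphs with three distinguished vertices. Put
$$\varepsilon=1-L(s-1-\beta)>0,\qquad J=\lfloor t/\varepsilon\rfloor+1,$$
and fix an integer $R>\max\{JL,\ (t+sJL)/\beta\}$.

**Claim 1.** If $A$ is $R$-closed and $|X|\le t$, then some $L$-closed set $B\supseteq A\cup X$ contains fewer than $R$ edges outside $A$.

*Proof.* Start with $A\cup X$ and repeatedly adjoin the vertices of an ear with at most $L$ edges. Each ear has $\delta\le L/\lambda-1\le-\varepsilon$ over the current set. After $J$ steps, the union of the ears would have at most $JL$ edges and $\delta_A\le t-J\varepsilon<0$. This is impossible, so the process stops earlier, at an $L$-closed set $B$. We have $|B\setminus A|\le t+sJL<\alpha R$. As $A$ is $R$-closed, $B$ cannot contain $R$ edges outside $A$. ∎

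It is essential that $R$ does not depend on $|A|$.

Delete from $[\beta,s-1)$ the finitely many rationals with denominator at most $R$. Let $I$ be one of the finitely many remaining intervals. For integers $v$ and $1\le e\le R$, the sign of $v-\alpha e$ is nonzero and constant on $I$. Hence, for $m\le R$, the meaning of "$m$-closed" is the same throughout $I$. Moreover, the set $B$ in Claim 1 is safe over $A$ for *every* exponent in $I$.

**Claim 2.** Let $\alpha'<\alpha$ lie in $I$, and let $M\models T_\alpha$ and $M'\models T_{\alpha'}$. For every $x\in M$ there is $x'\in M'$ with $(M,x)\equiv_{k-1}(M',x')$.

*Proof.* Choose a finite $R$-closed set $A\ni x$ in $M$. By (T1), every nonempty set $F$ of its edges satisfies $|V(F)|\ge\alpha|F|>\alpha'|F|$. So $M[A]$ is safe over $\emptyset$ for the exponent $\alpha'$. By (T2), there is an embedding $f$ of $M[A]$ into $M'$ with $R$-closed image $A'$. Put $x'=f(x)$.

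The rest of the argument does not use $\alpha'<\alpha$. We may therefore assume that Spoiler next chooses $y\in M$.

For each $\equiv_{k-3}$-class represented by a triple $(x,y,z)$ in $M$, select one such $z$. Let $X$ consist of $y$ and the selected vertices, so that $|X|\le t$. Claim 1 gives an $L$-closed set $B\supseteq A\cup X$ that is safe over $A$. By (T2), extend $f$ to an embedding $g$ of $M[B]$ with $R$-closed image $B'$. Duplicator plays $y'=g(y)$.

Suppose Spoiler now chooses $z\in M$. Let $z_0\in X$ be the selected vertex of its class. By Lemma 6,
$$(M,x,y,z)\equiv_{k-3}(M,x,y,z_0)\equiv_{k-3}(M',x',y',g(z_0)).$$
So Duplicator wins by playing $g(z_0)$.

Suppose instead that Spoiler chooses $z'\in M'$. Since $B'$ is $R$-closed, Claim 1 gives an $L$-closed set $C'\supseteq B'\cup\{z'\}$ that is safe over $B'$. The embedding $g^{-1}$ has $L$-closed image $B$. By (T2), it extends to an embedding of $M'[C']$ into $M$ with $L$-closed image. Duplicator plays the image of $z'$ and wins by Lemma 6. ∎

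Up to equivalence, every sentence of depth at most $k$ is a Boolean combination of sentences $\exists x\,\tau(x)$, where $\tau$ ranges over a fixed finite list of formulas of depth at most $k-1$. If $\alpha\in S_k$, then by Lemma 3 one of these sentences is true in some model of $T_\alpha$ and false in another. By Claim 2, for each $\tau$ this happens for at most one $\alpha\in I$. Thus $S_k\cap I$ is finite, and Theorem 1(a) follows. ∎

## 6. Proof of Theorem 1(b)

### The sentence

Let $\mathsf E$ be the edge relation, and let $D_0(x,u)$ be $x=u$. Define
$$
\begin{aligned}
D_1(x,u)&:=\ x=u\ \vee\ \exists y_3\dots y_s\ \mathsf E(x,u,y_3,\dots,y_s),\\
W_1^+(x,u,v)&:=\ \exists y_3\dots y_s\,\big(\mathsf E(x,u,y_3,\dots,y_s)\wedge v\in\{x,u,y_3,\dots,y_s\}\big).
\end{aligned}
$$
Define $W_1^-$ in the same way with $\notin$ in place of $\in$. For $j\ge2$, put
$$
\begin{aligned}
D_j(x,u)&:=\exists w\,\big(D_{\lfloor j/2\rfloor}(x,w)\wedge D_{\lceil j/2\rceil}(w,u)\big),\\
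W^\pm_j(x,u,v)&:=\exists w\,\big(D_{\lfloor j/2\rfloor}(x,w)\wedge W^\pm_{\lceil j/2\rceil}(w,u,v)\big).
\end{aligned}
$$
For $j\geq1$, these formulas have depth $\lceil\log_2j\rceil+s-2$. The formula $D_j$ says that $d(x,u)\le j$. The formula $W_j^+$ (respectively $W_j^-$) says that some nontrivial walk of length at most $j$ from $x$ to $u$ has a last edge containing (respectively omitting) $v$.

Write $L=2h$ and put
$$\operatorname{Sp}(x,u):=\neg D_{h-1}(x,u)\wedge\exists v\,\big(W_h^+(x,u,v)\wedge W_h^-(x,u,v)\big).$$
This says that $d(x,u)=h$ and that two geodesics from $x$ to $u$ have different last edges. We then call $u$ *special for $x$*. Both $\operatorname{Sp}$ and $D_L$ have depth $\lceil\log_2L\rceil+s-2\le k-3$. Hence
$$\Phi:=\forall x\,\exists y\,\Big(\neg D_L(x,y)\wedge\forall u\,\big(\operatorname{Sp}(x,u)\to D_L(y,u)\big)\Big)$$
has depth at most $k$.

Fix $N\ge2$ and take
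$$\lambda=\frac{NL}{N-1}>L,\qquad\text{that is,}\qquad\alpha=s-1-\frac1L+\frac1{NL}.$$

### $\Phi$ holds with probability bounded away from zero

By Lemmas 3 and 4, it suffices to prove $\Phi$ in every model $M$ of $T_\alpha$ in which $\emptyset$ is $NL$-strong. Fix $x\in M$, and let $U$ be its set of special vertices.

We first show that $|U|\le N-1$. Suppose $u_1,\dots,u_N\in U$ are distinct. For each of them choose two geodesics from $x$ with different last edges. Let $F$ be the set of all edges used, so that $|F|\le NL$.

For each $e\in F$, pick one of these geodesics through $e$, and call the vertex at which it enters $e$ the *base* of $e$. The base has minimum distance from $x$ among the vertices of $e$. There are $(s-1)|F|$ pairs $(v,e)$ with $v\in e\in F$ and $v$ not the base of $e$.

Every $v\in V(F)\setminus\{x\}$ occurs in such a pair. This is clear if $v$ is not a base. If it is a base, the preceding edge of the relevant geodesic contains $v$ and a vertex nearer to $x$, and so gives a pair. Each $u_i$ occurs in at least two pairs, given by its two last edges. Therefore $(s-1)|F|\ge|V(F)|-1+N$, and
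$$\delta_\emptyset(F)\le NL/\lambda-(N-1)=0.$$
This contradicts the assumption that $\emptyset$ is $NL$-strong.

Now choose a finite $L$-closed set $A\supseteq U\cup\{x\}$. Form $B$ from $M[A]$ by adding a vertex $y$ and, for each $u\in U$, a loose path of length $L$ from $y$ to $u$. All other vertices of these paths are new and distinct.

The hypergraph $B$ is safe over $A$. It suffices to check connected nonempty sets $F$ of new edges. If $F$ contains $j$ vertices of $U$, then $\operatorname{ex}_A(F)=j-1$ by (1). For $j\le1$ this gives $\delta_A(F)>0$. For $j\ge2$ we have $|F|\ge jL$, so $\delta_A(F)\ge1-j/N>0$.

By (T2), embed $B$ over $A$ with $L$-closed image. Then $d(y,u)\le L$ for all $u\in U$. Since $x\notin U$, there is no path of length at most $L$ from $y$ to $x$ in $B$. By (E1), there is none in $M$. So $M\models\Phi$.

### $\Phi$ fails with probability bounded away from zero

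Let $H$ be the expansion of $N$ cycles of length $L$ that share one vertex $x$ and are otherwise disjoint. Call its $N$ loose cycles *petals*. By (1), $\delta_\emptyset(E(H))=0$, and a nonempty edge set containing exactly $j$ whole petals has $\delta_\emptyset\ge1-j/N\ge0$. By Lemma 4, it suffices to show that $\Phi$ fails whenever there is an induced copy of $H$ with $NL$-strong vertex set $A$.

Let $u_i$ be the vertex opposite $x$ on the $i$-th cycle. By (E1), $d(x,u_i)=h$, so $u_i$ is special for $x$.

Suppose some $y$ satisfies $d(x,y)>L$ and $d(y,u_i)\le L$ for all $i$. Choose a geodesic from $y$ to each $u_i$. None of their edges contains $x$. Let $F$ be the set of their edges outside $A$, so that $|F|\le NL$.

Contract each petal, with $x$ removed, to a point. The edges of $F$ connect these $N$ points and all vertices of $V(F)\setminus A$. One edge reduces the number of components by at most $s-1$, so
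$$N+|V(F)\setminus A|-1\le(s-1)|F|.$$
Thus $F\ne\emptyset$ and $\delta_A(F)\le NL/\lambda-(N-1)=0$. This contradicts the choice of $A$, so $\Phi$ fails.

Hence $\alpha\in S_k$, proving (b). Taking $L=2^{k-s-1}$, letting $N\to\infty$, and using (a) gives the formula for $\max S_k'$. ∎

## 7. Proof of Theorem 2

From now on $s\ge3$. We strengthen Lemma 6 so that, with $r+s-2$ rounds left, certain ears with $2^r-1$ or $2^r$ edges are permitted. The key difference from graphs is that a loose path of length $2h-1$ has a vertex at distance $h$ from both ends, namely a private vertex of its middle edge.

### 7.1. A sharper game lemma

Let $M,M'\models T_\alpha$. Let $m=2^r$ with $4\le m<\lambda$, and put $h=m/2$. Consider a finite set $A$ and a tuple $\bar a$ of distinct vertices of $A$, called *pebbles*. Call $(A,\bar a)$ *$m$-admissible* if:

* **(A1)** $A$ is $(m-2)$-closed;
* **(A2)** $\operatorname{ex}_A(F)\le1$ for every set $F$ of at most $3h-1$ edges outside $A$;
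* **(A3)** different pebbles lie in different components of $M[A]$;
* **(A4)** no vertex of $M$ is within distance $h$ of three pebbles.

A pebble $a$ *carries a kite* if it is the root of a kite with $m-1$ edges, not necessarily induced, that meets $A$ only in $a$.

Two $m$-admissible pairs $(A,\bar a)$ in $M$ and $(A',\bar a')$ in $M'$ *match* if:

* some isomorphism $f:M[A]\to M'[A']$ sends $\bar a$ to $\bar a'$;
* $\min\{d(a_i,a_j),m+1\}=\min\{d(a'_i,a'_j),m+1\}$ for all $i,j$;
* for each $i$, the pebble $a_i$ carries a kite if and only if $a_i'$ does.

**Lemma 7.** Matching $m$-admissible pairs satisfy $(M,\bar a)\equiv_{r+s-2}(M',\bar a')$.

*Proof.* We use induction on $r\ge2$. Steps 1 and 2 apply to every $m$. Step 3 is the induction step, and Step 4 finishes the base case.

**Step 1: observations valid in both hypergraphs.**

**(O1)** *Distinct pebbles are at distance at least $m-1$.* This follows from (A1), (A3) and (E1).

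**(O2)** *Let $F$ be an ear of $A$ with $|F|\le m$. Then $\operatorname{ex}_A(F)=1$. The set $A\cup V(F)$ contains no further edges outside $A$, and it is $(3h-1-|F|)$-closed.*

Otherwise $F$, or $F$ together with the further edge or ear, would violate (A2). In particular, adding to $A$ a kite carried by a pebble gives an $h$-closed set with no extra edges.

Call a vertex $z\notin A$ *flagged* if:

* for $m\ge8$, it is the root of a kite with $h-1$ edges that is disjoint from $A$;
* for $m=4$, it and some pebble are two corners of a triangle.

**(O3)** *If $z$ is flagged and within distance $h$ of a pebble, then $z$ lies on a kite carried by a pebble. That pebble is the only one within distance $h$ of $z$.*

There is a walk of length at most $m-4$ from a pebble $a$ to a corner of a triangle not contained in $A$, with $z$ on the walk or the triangle. For $m\ge8$, follow a geodesic to $z$ and then the tail of its kite. For $m=4$, use the trivial walk.

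By (E2) and (A1), the walk and the triangle consist of exactly $m-1$ distinct edges, all outside $A$. Their excess is $1$ by (O2). By (2), the last edge has exactly two old vertices and every other edge has exactly one. So they form a kite $K$ carried by $a$. The uniqueness statement follows from (E1) and (A3), since $A\cup V(K)$ is $h$-closed and has no extra edges.

**Step 2: Duplicator's reply.**

By symmetry, let Spoiler choose $z\in M$. In three cases Duplicator obtains isomorphic $h$-closed sets and wins by Lemma 6.

1. If $z\in A$, she plays $f(z)$. Here $A$ and $A'$ are $h$-closed because $h\le m-2$.
2. If $z\notin A$ and $A\cup\{z\}$ has an ear with at most $h-2$ edges, she uses Lemma 5 with $j=h-2$, followed by (T2).
3. If $z$ is flagged and within distance $h$ of a pebble, then $z$ lies on a kite $K$ carried by a pebble. The corresponding pebble carries a kite $K'$. By (O2), $f$ extends to an isomorphism between the $h$-closed sets $A\cup V(K)$ and $A'\cup V(K')$. She plays the image of $z$.

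Assume that none of these cases applies. Then $z\notin A$ and $A\cup\{z\}$ is $(h-2)$-closed. Since $A$ is $1$-closed and $s\ge3$, the vertex $z$ is isolated in $M[A\cup\{z\}]$. By (E1), its distance from $A$ is at least $h-1$.

We find a reply $z'\notin A'$ such that:

* **(R1)** $A'\cup\{z'\}$ is $(h-2)$-closed;
* **(R2)** $\min\{d(z,a_i),h+1\}=\min\{d(z',a_i'),h+1\}$ for all $i$;
* **(R3)** $z'$ is flagged if and only if $z$ is.

*Case I: at most one pebble is within distance $h$ of $z$.* Extend $M'[A']$ as follows.

* If $d(z,a)\le h$ for a pebble $a$, then $z$ is unflagged. Add a pendant loose path of length $d(z,a)$ from the corresponding pebble $a'$ to a new vertex $z'$.
* If there is no such pebble and $z$ is unflagged, add an isolated vertex $z'$.
* If there is no such pebble and $z$ is flagged, then $m\ge8$. Add a disjoint kite with $h-1$ edges and root $z'$.

Each extension is safe, by (1). Use (T2) to realize it on an $h$-closed set $B'\supseteq A'$ in $M'$. Inside $B'$, every ear of $A'\cup\{z'\}$ has at least $h-1$ edges, so (E3) gives (R1). Facts (E1) and (A3) give (R2).

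For (R3), we must check that $z'$ is unflagged in the first two constructions. If $m\ge8$, the triangle of a witnessing kite would lie in $B'\setminus A'$ by (E2), and there is no such triangle. If $m=4$, a witnessing triangle consists of paths of lengths $1$ and $2$ from $z'$ to a pebble. It would lie in $B'$ by (E1), whereas $z'$ is in at most one edge of $B'$.

*Case II: two pebbles $a,b$ satisfy $i=d(a,z)\le h$ and $j=d(b,z)\le h$.* Here $z$ is unflagged. By (O1) and matching,
$$\ell:=d(a,b)=d(a',b')\in\{m-1,m\},\qquad \ell\le i+j.$$
Take a geodesic $a'=v_0,e_1,\dots,e_\ell,v_\ell=b'$. If $\ell=i+j$, put $z'=v_i$. Otherwise $\ell=m-1$ and $i=j=h$, and we choose
$$z'\in e_h\setminus\{v_{h-1},v_h\}.$$
This is possible because $s\ge3$.

By (A3), the geodesic has an edge outside $A'$. Every maximal run of such edges has length at least $m-1$, by (E1) and (A1). So there is exactly one run $Q$. It is the whole geodesic, except that when $\ell=m$ it may omit the first or the last edge.

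By (O2) and (2), $Q$ is a loose path meeting $A'$ only in its ends. Also $B'=A'\cup V(Q)$ is $(h-1)$-closed and has no extra edges. Along $Q$, the vertex $z'$ is at distance at least $h-1\geq 1$ from both ends. Thus $z'\notin A'$, and (1) and (E3) give (R1).

If $\ell=i+j$, then $d(a',z')=i$ and $d(b',z')=j$. In the other case both distances are at most $h$. A shorter path would lie in $B'$ by (E1), but within $B'$ the distance from $z'$ to $A'$ is $h$. So both distances equal $h$. By (A4), all other pebbles are farther than $h$ from $z$ and $z'$ respectively. This proves (R2).

Finally, $z'$ is within distance $h$ of two pebbles, so it is unflagged by (O3). This proves (R3).

**Step 3: the induction step, $m\ge8$.**

The pair $(A\cup\{z\},\bar az)$ is $h$-admissible. Condition (A1) is known, and (A3) holds because $z$ is isolated. For (A2), if $|F|\le3h/2-1\le m-2$, then
$$\operatorname{ex}_{A\cup\{z\}}(F)\le\operatorname{ex}_A(F)+1\le1.$$
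For (A4), no vertex is within distance $h/2$ of two old pebbles, by (O1). The same arguments apply to $(A'\cup\{z'\},\bar a'z')$.

These pairs match at scale $h$. The isomorphism extends by $z\mapsto z'$, and the truncated distances agree by (R2). No old pebble carries a kite with $h-1$ edges, since this would be an ear violating (A1). For the new pebbles the kite condition is (R3). Duplicator wins by induction.

**Step 4: the base case, $m=4$.**

Now $z\notin A$ and $z'\notin A'$ are both unflagged, (R2) holds, and $1+(s-2)$ rounds remain. We use only these symmetric facts about $z$ and $z'$. "Pebble" still refers to $\bar a$ and $\bar a'$. Distinct pebbles are at distance at least $3$.

Any two edges share at most two vertices, by (T1) and $\lambda>2$. We also have:

> $(*)$ If two distinct edges share two vertices, their union cannot contain both $z$ and a pebble.

Otherwise those of the two edges that are outside $A$ would form an ear of the $2$-closed set $A$. The same holds in $M'$.

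Let Spoiler choose $w$, say in $M$, and let $Z$ be the set of entries of $\bar azw$. Call an edge $e$ *relevant* if $|e\cap Z|\ge2$, and call $e\cap Z$ its *trace*. Duplicator chooses $w'$ so that the sets of traces correspond. If $w$ repeats a chosen vertex, she repeats the corresponding one. Otherwise, since $w$ is adjacent to at most one pebble, there are three possibilities.

* *$w$ is adjacent to at most one entry of $\bar az$.* Take a finite $1$-closed set containing $\bar a'z'$. By (T2), add an isolated vertex or a pendant edge at the appropriate entry, keeping the set $1$-closed. This gives a new vertex $w'$ with the corresponding adjacencies.
* *$w$ is adjacent to $z$ and a pebble $a$, and $d(a,z)=2$.* Let $w'$ be a common neighbour of $a'$ and $z'$. It is not a pebble and is adjacent to no other pebble.
* *$w$ is adjacent to $z$ and a pebble $a$, and $d(a,z)=1$.* By $(*)$, a unique edge $e$ contains $a$ and $z$. Since $z$ is unflagged, $w\in e$. Let $w'$ be a third vertex of the edge containing $a'$ and $z'$.

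In the first two cases no three chosen vertices are pairwise adjacent, so the traces are exactly the adjacent pairs. In the third case $(*)$ shows that the only trace is $\{a,z,w\}$, and likewise in $M'$. So the traces correspond in every case.

*Distinct relevant edges are disjoint outside $Z$.* Suppose two of them share a vertex not in $Z$. Their union contains at most one pebble, and hence at most three vertices of $Z$. So their traces intersect. As the edges share at most two vertices, the traces share exactly one. Their union therefore consists of $z$, $w$ and a pebble, contradicting $(*)$. The same holds for the corresponding set $Z'$ in $M'$.

There are finitely many relevant edges, since they all lie in any $1$-closed set containing $Z$. A trace of size three belongs to only one edge.

It remains to play $s-2\geq 1$ rounds. After seeing Spoiler's first move, Duplicator selects one *representative* edge for each trace in each hypergraph. If Spoiler's vertex is new and lies in a relevant edge, she selects that edge. The bijection $Z\to Z'$ extends to the vertices of the representatives, mapping representatives to representatives. She follows this bijection, or its inverse, wherever it is defined. She answers any other new vertex by a new vertex lying in no relevant edge.

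An edge all of whose vertices are chosen by the end must be relevant. A relevant edge that is not a representative has a trace of size two, so completing it requires all of the last $s-2$ moves. But the first of these moves, in either hypergraph, did not supply one of its missing vertices. So only representatives are completed, and they are completed in both hypergraphs or in neither. Duplicator wins. ∎

### 7.2. The zero-one $k$-law for $\lambda>2^{k-s+2}-3$

Put $m=2^{k-s+1}\ge4$ and suppose $\lambda>2m-3$. By Lemma 3, it suffices to show that any two models $M,M'$ of $T_\alpha$ satisfy $M\equiv_kM'$. By (T1),
$$\operatorname{ex}_\emptyset(F)\le0\ \text{ if }|F|\le2m-3,\qquad 
\operatorname{ex}_\emptyset(F)\le1\ \text{ if }|F|\le4m-6.\tag{4}$$

Let Spoiler first choose $x$, say in $M$. We construct matching $m$-admissible pairs $(A,x)$ and $(A',x')$. Lemma 7 then wins the remaining $k-1$ rounds. With one pebble, (A3), (A4) and the distance condition are automatic.

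*Suppose $\{x\}$ has an ear $F_0$ with at most $m-2$ edges.* Apply Lemma 5 over the empty set, with parameters $j=m-2$ and $h=m-1$. The set $A=\{x\}\cup V(F_0)$ is $(m-1)$-closed and safe over $\emptyset$, and $|A|\le(s-1)|F_0|$. By (T2), it has an $(m-1)$-closed copy $A'$ in $M'$. Let $x'$ be the image of $x$.

Neither pebble carries a kite, since that would be an ear with $m-1$ edges. If $F$ violated (A2) for $A$, then $F_0\cup F$ would have $\operatorname{ex}_\emptyset\ge2$ and at most $5m/2-3\le4m-6$ edges, contradicting (4). The same holds for $A'$. So the pairs are admissible and match.

*Suppose instead that $\{x\}$ is $(m-2)$-closed.* Put $A=\{x\}$. Every singleton satisfies (A2), by (4) and $3m/2-1\le2m-3$.

If $x$ carries no kite, use (T2) to choose $x'$ with $\{x'\}$ being $(m-1)$-closed. If $x$ carries a kite, use (T2) to choose $x'$ as the root of an induced kite with $m-1$ edges and $(m-1)$-closed vertex set. In that case $\{x'\}$ is $(m-2)$-closed by (E3). Either way, $A'=\{x'\}$ gives a matching admissible pair.

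Thus $S_k$ has no point greater than $s-1-1/(2m-3)$.

### 7.3. Failure at $\lambda=2^{k-s+2}-3$

This direction is due to Popova [P, Theorem 8]. We include a short proof. Keep $m=2^{k-s+1}$, let $\lambda=2m-3$, and put
$$
\begin{aligned}
\theta_4(u)&:=\exists v\exists w\,\big(W_1^+(u,v,w)\wedge W_1^-(u,v,w)\big),\\
\psi_4(u)&:=\exists v\exists w\,\big(W_1^-(u,v,w)\wedge W_1^-(v,w,u)\wedge W_1^-(w,u,v)\big).
\end{aligned}
$$
For $j=4,8,\dots$, define $\theta_{2j}(x):=\exists u\,(D_j(x,u)\wedge\theta_j(u))$, and define $\psi_{2j}$ in the same way. The sentence
$$\Psi:=\exists x\,(\theta_m(x)\wedge\psi_m(x))$$
has depth $k$. It says that some vertex is within distance $m-4$ of a vertex satisfying $\theta_4$ and of a vertex satisfying $\psi_4$.

If $\Psi$ holds, there is a connected set $F$ of at most $2(m-4)+5=2m-3$ edges whose incidence graph contains both a $4$-cycle and a $6$-cycle. By (1), $\operatorname{ex}_\emptyset(F)\ge1$, so $\delta_\emptyset(F)\le0$. Hence $\Psi$ fails whenever $\emptyset$ is $(2m-3)$-strong.

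Let $H$ be the expansion of a double edge and a triangle joined by a path of length $2m-8$. Then $\Psi$ holds in every hypergraph containing $H$. By (1), $\delta_\emptyset(E(H))=0$, and every proper subset of $E(H)$ has $\operatorname{ex}_\emptyset\le0$.

By Lemma 4, both $\Psi$ and $\neg\Psi$ have probability bounded away from $0$. So $s-1-1/(2m-3)\in S_k$. Together with §7.2, this proves Theorem 2. ∎

## References

Entries not in the bibliography of [P] are given from memory.

* **[BS]** J. T. Baldwin, S. Shelah, Randomness and semigenericity, *Trans. Amer. Math. Soc.* 349 (1997).
* **[JLR]** S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000, §2.2.
* **[MP]** A. D. Matushkin, S. N. Popova, Strictly balanced uniform hypergraphs and generalizations of zero-one law, *Discrete Math.* 345 (2022), 112835.
* **[P]** S. N. Popova, Bounded quantifier depth spectrum for random uniform hypergraphs, arXiv, November 2023.
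* **[SS]** S. Shelah, J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.
* **[SZ]** J. Spencer, M. E. Zhukovskii, Bounded quantifier depth spectra for random graphs, *Discrete Math.* 339 (2016), 1651–1664.
* **[YZ]** Y. Yarovikov, M. Zhukovskii, Spectrum of FO logic with quantifier depth 4 is finite, *ACM Trans. Comput. Log.* (2024).
* **[Z1]** M. E. Zhukovskii, The largest critical point in the zero-one $k$-law, *Sb. Math.* 206 (2015).
* **[Z2]** M. E. Zhukovskii, On the zero-one $k$-law extensions, *European J. Combin.* 60 (2017), 66–81.
* **[Z3]** M. E. Zhukovskii, On infinite spectra of first order properties of random graphs, *Moscow J. Combin. Number Theory* 6:4 (2016), 73–102.
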